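\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url,hyperref}
\usepackage[margin=1.25in,centering,letterpaper]{geometry}

\title{Link Floer homology detects a superlink of every link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\HFL}{\widehat{\mathit{HFL}}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Khr}{\Kh_{\mathrm{red}}}

\begin{document}

\begin{abstract}
We show that every link in $S^3$ is a sublink of a hyperbolic link which is determined by its link Floer homology. We also show that every closed orientable 3-manifold is surgery on a hyperbolic alternating link which is determined by its Khovanov homology together with its multivariable Alexander polynomial.
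\end{abstract}

\maketitle

Link Floer homology \cite{os-hfl} assigns to an oriented link $L\subset S^3$ a vector space $\HFL(L)$ over $\F=\Z/2\Z$, with a Maslov grading and one Alexander grading for each component. It categorifies the symmetrized multivariable Alexander polynomial $\tilde\Delta_L$. Among the links it is known to detect are trivial closed braids with their axes \cite{baldwin-grigsby}, the torus links $T(n,nm)$, and certain cables of small knots \cite{binns-martin,binns-dey-rank,binns-dey-cables}. The corresponding list for Khovanov homology \cite{khovanov} includes the unknot \cite{km}, the Hopf links \cite{bsx}, and several other small torus links \cite{martin,binns-dey-rank}; see also \cite{xie-zhang}. These results all exploit the simplicity of the link in question, and in general infinitely many knots can share the same Floer homology \cite{hedden-watson}. Our purpose is to show that a detected link can nonetheless contain any link whatsoever.

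All links will be oriented, with components $K_v$ indexed by a finite set $V$. Two links are \emph{equivalent} if they are isotopic, respecting indices, after possibly reversing the orientation of every component at once. Link Floer homology is unchanged by this reversal.

\begin{theorem}\label{thm:main}
Every link $K\subset S^3$ is a sublink of a hyperbolic link $L\subset S^3$ with the following property: if $L'\subset S^3$ is any link such that $\HFL(L')\cong\HFL(L)$ as multigraded vector spaces, then $L'$ is equivalent to $L$.
\end{theorem}

The link $L$ has the same exterior as an alternating link, and for the latter we can use Khovanov homology.

\begin{theorem}\label{thm:kh}
Let $M$ be a compact, connected, orientable 3-manifold whose boundary is a possibly empty union of tori. Then $M$ is a Dehn filling of the exterior of a hyperbolic alternating link $A\subset S^3$ with the following property: if $L'\subset S^3$ satisfies $\tilde\Delta_{L'}=\pm\tilde\Delta_A$, and $\Kh(L')\cong\Kh(A)$ as bigraded groups, then $L'$ is equivalent to $A$. Here Khovanov homology may be reduced or unreduced, over $\Z$ or $\F$.
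\end{theorem}

We do not know whether the Alexander polynomial can be omitted from Theorem~\ref{thm:kh}. Our links have many components, and the method gives no new detection results for knots.

Baldwin, Sivek, and Xie \cite{bsx} recognize a Hopf link by using Floer homology to produce one Seifert surface, an annulus. We use two Seifert surfaces, for two different orientations of a link. If their genera are as small as the linking numbers allow, then Greene's characterization of alternating links \cite{greene} provides a diagram in which every crossing is accounted for by a linking number. We will show that every link exterior is a Dehn filling of the exterior of such a link, and then add a net of small circles which forces the diagram to be unique. The resulting link is determined by its Thurston norm and linking numbers. Link Floer homology sees the Thurston norm \cite{os-norm}, and the same net will let us read the linking numbers from the Alexander polynomial.

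We write $X_L$ for the exterior of $L$, and $W_L=(w_{uv})$ for its linking matrix, with $w_{uv}=\lk(K_u,K_v)$ and $w_{vv}=0$. The \emph{linking graph} has vertex set $V$ and an edge of weight $w_{uv}$ whenever $w_{uv}\neq0$. Evaluation on meridians identifies $H^1(X_L;\Z)$ with $\Z^V$, and we regard the Thurston norm $x_L$ as a function on $\Z^V$. Seifert surfaces have no closed components.

We start with the relevant diagrams. An \emph{arrangement} is a pair of compact subsurfaces $\cR,\cB\subset S^2$ with transverse boundaries. We call the components of $\partial\cR$ \emph{red} and those of $\partial\cB$ \emph{blue}, and we give them their boundary orientations. Making every crossing positive produces the \emph{link of the arrangement}, $A=R\cup B$. This diagram is alternating, because a red curve alternately enters and leaves $\cB$, and a blue curve alternately enters and leaves $\cR$.

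Suppose that the diagram is connected, with $c>0$ crossings. Call a region \emph{even} if it lies in both or neither of $\cR$ and $\cB$, and \emph{odd} otherwise, and let $F_+$ and $F_-$ be the even and odd checkerboard surfaces. Orienting the regions inside $\cR$ like $S^2$, and the others oppositely, makes $F_\pm$ a Seifert surface for $R\cup\pm B$. If there are $e$ even and $o$ odd regions, then $e+o=c+2$, and so
\begin{equation}\label{eq:checkerboard}
b_1(F_+)+b_1(F_-)=c=2\lk(R,B),\qquad b_1(F_-)-b_1(F_+)=e-o.
\end{equation}
The first of these identities characterizes links of arrangements, by the following theorem. A closely related characterization of alternating knots is due to Howie \cite{howie}.

\begin{theorem}[{\cite[Theorems~1.1 and 2.1]{greene}}]\label{thm:greene}
Let $L$ be a link in an integral homology sphere $Y$. For a connected spanning surface $S$, let $\sigma(S)$ be the signature of its Gordon--Litherland form, and let $f(S)$ be the sum of the framings it induces on the components of $L$. Then $\sigma(S)-\frac12f(S)$ is independent of $S$. If $X_L$ is irreducible and $L$ bounds both a positive definite and a negative definite surface, then $Y=S^3$, and these are isotopic to the checkerboard surfaces of a connected alternating diagram of $L$.
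\end{theorem}

\begin{proposition}\label{prop:recognize}
Let $A$ be the link of a connected arrangement with $c>0$ crossings, and let $A'$ be a link with irreducible exterior in an integral homology sphere $Y$. If $W_{A'}=W_A$ and $x_{A'}=x_A$, then $Y=S^3$ and $A'$ is the link of a connected arrangement with the same coloring as $A$. Corresponding pairs of curves in the two arrangements cross equally often, and the two even surfaces have the same first Betti number.
\end{proposition}

\begin{proof}
Write $A'=R'\cup B'$ according to the coloring of $A$. Every Seifert surface for $R'\cup\pm B'$ is connected. Otherwise it would split the link into two sublinks with linking number zero, whereas this linking number is, up to sign, a nonempty sum of positive weights $w_{uv}$.

Let $a_\pm\in\Z^V$ equal $1$ on red meridians and $\pm1$ on blue ones. This class has a norm-minimizing representative in $X_{A'}$ with a single boundary curve on each torus, that is, a Seifert surface $F'_\pm$ for $R'\cup\pm B'$. Then
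\[ b_1(F'_\pm)-1=x_{A'}(a_\pm)=x_A(a_\pm)\leq b_1(F_\pm)-1. \]
The framing which $F'_\pm$ induces on the component indexed by $v$ is $\mp\sum_u w_{uv}$, so $f(F'_\pm)=\mp c$. Theorem~\ref{thm:greene} and \eqref{eq:checkerboard} now give
\[ c=\sigma(F'_-)-\sigma(F'_+)\leq b_1(F'_-)+b_1(F'_+)\leq b_1(F_-)+b_1(F_+)=c. \]
Thus $b_1(F'_\pm)=b_1(F_\pm)$, and the surfaces $F'_\pm$ are definite of opposite signs. It follows that $Y=S^3$, and that they are the checkerboard surfaces of a connected alternating diagram, which has $b_1(F'_+)+b_1(F'_-)=c$ crossings. But $c=2\lk(R',B')$ is also the signed count of crossings between $R'$ and $B'$. Hence every crossing is positive and involves both colors, and the curves indexed by $u$ and $v$ cross exactly $2w_{uv}$ times.

The curves of each color are now simple and disjoint, so as unoriented curves they bound subsurfaces $\cR'$ and $\cB'$. A connected projection carries exactly two alternating diagrams, and replacing $\cB'$ by its complement interchanges them, so we may assume that our diagram is that of $(\cR',\cB')$. The orientation making all crossings positive is unique up to overall reversal. Complementing both subsurfaces if necessary, we conclude that $A'$ is the link of $(\cR',\cB')$. Its even surface is $F'_+$, since this is the checkerboard surface which is a Seifert surface for $A'$.
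\end{proof}

A link of an arrangement has only unknotted components, but its exterior can be as complicated as we like. The next argument uses the short-circuit closure of Mostovoy and Stanford \cite{mostovoy-stanford} and standard surgery moves. Related presentations of links by planar open books appear in \cite{calcut,onaran}.

\begin{proposition}\label{prop:universal}
For every link $K\subset S^3$ there is an arrangement, with link $A_0$, such that Dehn filling some of the boundary tori of $X_{A_0}$ gives $X_K$.
\end{proposition}

\begin{proof}
Write $K$ as the closure of a string link, and pull the maxima of the string link to the top and its minima to the bottom. The part in between is a braid on some number $m$ of strands. Number these in the order in which they occur along the string link, so that each component of $K$ accounts for a block of consecutive numbers. After an isotopy, the strands appear in numerical order at both ends of the braid, and the maxima and minima are standard arcs joining consecutive strands. The braid is then a pure braid $\beta$.

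Consequently $K$ is obtained from the closure $\hat\beta$ as follows. Whenever $i$ and $i+1$ are in the same block, replace two parallel arcs of these strands, away from $\beta$, by a cap and a cup. In each block, the first, third, \dots\ of these replacements are placed just above $\beta$, and the second, fourth, \dots\ just above those.

We realize the replacements by surgery. Encircle each such pair of parallel arcs by an unknot $r_i$, and perform $0$-surgery on each $r_i$ and on each component of $\hat\beta$ that is not first in its block. Taking $i$ in increasing order, slide the component containing the $i$th strand over the $(i+1)$st, using a band along the disk bounded by $r_i$. This creates the cap and cup. It also leaves $r_i$ as a $0$-framed meridian of the $(i+1)$st component, so both of these can be erased. At the end we have $K\subset S^3$.

By the lantern relation, the pure braid group is generated by full twists on sets of consecutive strands. Such twists result from $\pm1$-surgery on unknots encircling those strands. Thus $X_K$ is a filling of the exterior of a link drawn as $m$ concentric blue circles together with disjoint thin red ovals, each passing over some consecutive circles and back under them. Orient all of these curves counterclockwise. After turning ovals over if necessary, all crossings are positive. Finally, insert a clockwise blue circle between each two consecutive blue circles, making its crossings positive as well; these new components will be filled along their meridians. The oriented curves of each color now bound a subsurface, so we have an arrangement.
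\end{proof}

We next add a \emph{net} to a given nonempty arrangement, whose curves we call \emph{large}. The net by itself is a chainmail diagram, in Polyak's terminology; see \cite{agol}.

Choose a simplicial triangulation $\cT$ of $S^2$ which contains the large curves in its 1-skeleton. Its dual graph is trivalent and 3-connected. Each dual edge meets the large curves at most once, and each large curve meets at least three dual edges. Call the vertices of the dual graph \emph{branch nodes}, and its intersections with the large curves \emph{crossing nodes}. Give each crossing node the color opposite to that of its large curve, and color the branch nodes arbitrarily. Now subdivide each arc between consecutive nodes by at least $13$ \emph{interior} vertices, choosing the parity so that the coloring extends with adjacent vertices colored differently. We call the subdivided arcs \emph{chains}, and the resulting plane graph $H$.

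Cover $H$ by thin disks $D_v$, one for each vertex, so that the disks of adjacent vertices overlap in a bigon and all other pairs are disjoint. A large curve should meet only the disks of its own crossing nodes, each in one arc separating the two bigons. We call the curves $\partial D_v$ \emph{small}. Replacing $\cR$ and $\cB$ by the closures of their symmetric differences with the red and blue disks, respectively, gives a connected arrangement. Its link $A$ contains the original link as a sublink.

We require two further properties of a net:
\begin{equation}\label{eq:net}
b_1(F_+)\neq b_1(F_-),\qquad\text{and $A$ has an even number of components.}
\end{equation}
To arrange these, note that each small circle added to a chain contributes one even and one odd region. Hence $e-o$ depends neither on the lengths of the chains nor on the colors of the branch nodes. Subdividing a triangle of $\cT$ into three gives $H$ one more face, and increases its number of edges minus its number of vertices by one. This happens inside one region of the original arrangement, where faces and bigons have one parity and the remaining parts of the disks have the other. So it changes $e-o$ by $\pm2$, and by \eqref{eq:checkerboard} we can achieve the first property. We then achieve the second by recoloring a branch node if necessary, which changes the parities of three chains.

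The linking graph $G$ of $A$ is bipartite. It consists of $H$, a vertex for each large curve joined to its crossing nodes, and some edges between large curves. All weights are positive, and edges incident to $H$ have weight $1$. We will use the following facts.
\begin{enumerate}
\item[(G1)] Every vertex has at least two neighbors, and every large vertex has at least three.
\item[(G2)] $H$ remains connected when a vertex and all its neighbors are deleted, and $G$ remains connected when one vertex or two adjacent vertices are deleted.
\item[(G3)] If $u\neq v$, then some neighbor of $u$ is neither equal nor adjacent to $v$.
\end{enumerate}
The first is clear. For the second, each deletion removes from $H$ at most a subpath of one chain, or one node with initial segments of its chains. This leaves $H$ connected and leaves each large curve a crossing node. For the third, the case where $u$ and $v$ are adjacent follows from (G1) since $G$ is bipartite. Otherwise choose two neighbors of $u$ in $H$. If both were adjacent to $v$, we would have a 4-cycle through an interior vertex of a chain, which is impossible.

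The link $A$ is non-split because $G$ is connected. It is prime because its components are unknots and $G$ has no cut vertex, and it is not a torus link because $G$ is not complete. It is therefore hyperbolic by Menasco's theorem on alternating links \cite[Corollary~2]{menasco}.

\begin{proposition}\label{prop:rigid}
Let $\{C_v\}_{v\in V}$ be the curves of an arrangement with a net. Let $\{C'_v\}_{v\in V}$ be the curves of any arrangement such that $|C'_u\cap C'_v|=|C_u\cap C_v|$ for all $u\neq v$. Then some homeomorphism of $S^2$ takes $C'_v$ to $C_v$ for every $v$.
\end{proposition}

\begin{proof}
We deal with the small curves first. Given $v\in H$, the curves $C'_u$ with $u\in H$ neither equal nor adjacent to $v$ have connected union, by (G2). Let $D'_v$ be the disk bounded by $C'_v$ which misses this union. If $u\neq v$ are not adjacent, then neither of $D'_u,D'_v$ contains the boundary of the other, so they are disjoint. If they are adjacent, then their boundaries cross twice and $D'_u\cap D'_v$ is a bigon. No three disks meet, since $H$ is bipartite. Joining the centers of the disks through the bigons thus gives an embedding of $H$ in $S^2$, of which the disks are a thickening. Whitney's theorem \cite{whitney} says that a subdivision of a 3-connected graph has at most one embedding in $S^2$ up to homeomorphism. We may therefore assume that $D'_v=D_v$ for all $v\in H$.

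The complement of these disks consists of \emph{faces}, which are disks indexed by the vertices of $\cT$. Let $C$ be a large curve, viewed as a simple cycle in $\cT$, and let $C'$ be its counterpart. The curve $C'$ meets the circles of at least three crossing nodes, so it does not lie inside any $D_v$. It therefore meets $D_v$ only when $v$ is a crossing node of $C$, and then in a single arc which avoids the bigons. This arc either passes from one face to another or returns to the same face.

Thus $C'$ traces a closed walk in $\cT$ which uses only edges of $C$, each at most once. Such a walk is either constant or all of $C$. If it were constant, then one vertex of $\cT$ would be incident to every edge of $C$, which is impossible as $C$ has length at least three. So after an isotopy $C'$ agrees with $C$ inside the disks $D_v$, and in each face visited by $C$ it consists of one arc with the same endpoints.

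A face contains at most two such arcs. When it contains two, it surrounds a crossing of the original large curves, so the endpoints alternate and the arcs must meet. The hypothesis on numbers of intersections then forces them to meet exactly once. A configuration in a disk of one arc, or of two arcs crossing once, is unique up to homeomorphism fixing the boundary. Applying this in each face completes the proof.
\end{proof}

From now on $A$ is the link of an arrangement with a net, $X$ is its exterior, and $n=|V|$. Let $\mu_v$ and $\lambda_v$ be its meridians and Seifert longitudes. A \emph{refilling} of $A$ is a link $L\subset S^3$ with an orientation-preserving identification $X_L=X$ under which every small component keeps its meridian, up to sign. We write $m_v$ and $l_v$ for the meridians and Seifert longitudes of $L$. In particular, $A$ is a refilling of itself.

\begin{proposition}\label{prop:norm-linking}
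Let $L$ be a refilling of $A$. If $L'\subset S^3$ is a non-split link with $W_{L'}=W_L$ and $x_{L'}=x_L$, then $L'$ is equivalent to $L$.
\end{proposition}

\begin{proof}
Let $\psi:\partial X_{L'}\to\partial X$ be an orientation-preserving homeomorphism taking the meridians and longitudes of $L'$ to $m_v$ and $l_v$. Since the linking matrices agree, $\psi$ induces an isomorphism $H_1(X_{L'})\to H_1(X)$, and by hypothesis its dual preserves the Thurston norm. Fill $X_{L'}$ along the curves $\psi^{-1}(\mu_v)$. These form a basis of $H_1(X_{L'})$, so the result is a homology sphere. The cores form a link $A'$ with irreducible exterior, with meridians $\psi^{-1}(\mu_v)$ and Seifert longitudes $\psi^{-1}(\lambda_v)$, and with $W_{A'}=W_A$ and $x_{A'}=x_A$.

By Proposition~\ref{prop:recognize}, $A'$ is the link in $S^3$ of an arrangement $(\cR',\cB')$. Proposition~\ref{prop:rigid} gives a homeomorphism $\phi$ of $S^2$ taking its curves to those of the arrangement $(\cR,\cB)$ for $A$. Then $\phi(\cR')$ is $\cR$ or its complement, and likewise for $\cB'$. If exactly one of them were complemented, then $\phi$ would interchange even and odd regions. We would then have $b_1(F_+)=b_1(F'_+)=b_1(F_-)$, contrary to \eqref{eq:net}. Hence $\phi$ preserves the orientations of all of the curves or reverses all of them.

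Extend $\phi$ to an orientation-preserving homeomorphism of $S^3$, exchanging the two sides of $S^2$ if necessary. The image of $A'$ has the same projection as $A$, the same orientation up to overall reversal, and only positive crossings. So $A'$ is equivalent to $A$. The equivalence restricts to an orientation-preserving homeomorphism $X_{L'}\to X$ which acts on $H_1(\partial X_{L'})$ as $\psi_*$ or as $-\psi_*$. It therefore extends to an equivalence from $L'$ to $L$.
\end{proof}

It remains to recover the linking numbers, which are not evidently determined by the graded vector space $\HFL$. We regard elements of $H_1(X;\R)$ as linear functions on $H^1(X;\R)$, so that the $\mu_v$ are coordinates and $\lambda_v=\sum_u w_{uv}\mu_u$. For a weighted graph $\Gamma$ with at least two vertices, set
\[ p_\Gamma=\sum_T\ \prod_{uv\in T}w_{uv}\ \prod_v\mu_v^{\deg_T(v)-1}, \]
where $T$ runs over the spanning trees of $\Gamma$. For any link with $k\geq2$ components, meridians $\mu_v$, and linking graph $\Gamma$, the substitution $t_v=e^{\mu_v}$ gives
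\begin{equation}\label{eq:leading}
\tilde\Delta=\pm p_\Gamma+(\text{terms of degree greater than }k-2);
\end{equation}
see \cite{traldi,buryak}. In particular, up to sign this polynomial function on $H^1$ depends only on the exterior. If $\Gamma$ has at least three vertices, then by considering the trees in which $u$ is a leaf we find that
\begin{equation}\label{eq:leaf}
p_\Gamma|_{\mu_u=0}=\lambda_u\cdot p_{\Gamma-u}.
\end{equation}
Thus $p_G$ vanishes on the common zero set of the plane $P_u=\langle\mu_u,\lambda_u\rangle\subset H_1(X;\R)$. The long chains ensure that there are few other planes with this property.

\begin{proposition}\label{prop:planes}
Let $P\subset H_1(X;\R)$ be a 2-dimensional subspace, and suppose that $p_G$ vanishes on its annihilator $\Pi\subset H^1(X;\R)$. Then either $P=P_u$ for some $u$, or $P=\langle\mu_u,\mu_{u'}\rangle$ for some non-adjacent vertices $u$ and $u'$.
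\end{proposition}

\begin{proof}
Let $\Gamma$ be either $G$ or $G-u$ for some vertex $u$. We claim that if no $\mu_v$ with $v\in\Gamma$ vanishes identically on $\Pi$, then neither does $p_\Gamma$.

Give each edge $vv'$ the conductance $w_{vv'}\mu_v\mu_{v'}$. Then $p_\Gamma\prod_{v\in\Gamma}\mu_v$ is the Kirchhoff polynomial of $\Gamma$, the sum over spanning trees of the product of the conductances. Call a chain $v_0,v_1,\dots,v_k$ \emph{intact} if it lies in $\Gamma$, including its end nodes, and define its resistance to be
\[ r=\sum_{i=0}^{k-1}\frac{1}{\mu_{v_i}\mu_{v_{i+1}}}. \]
What is left of the other chains consists of pendant paths. Let $\bar\Gamma$ be obtained by deleting these paths and replacing each intact chain by one edge of conductance $1/r$. A spanning tree omits at most one edge of each chain, so the Kirchhoff polynomial of $\Gamma$ is that of $\bar\Gamma$ times the product of the resistances and a monomial in the $\mu_v$.

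Fix a generic point of $\Pi$, and consider one intact chain. The seven linear forms $\mu_{v_{i-1}}+\mu_{v_{i+1}}$ with $i=1,3,\dots,13$ are independent, so at most two of them lie in $P$. Choose a set $I$ of five of these indices for which the form is nonzero at our point. As a function of the five coordinates $\mu_{v_i}$ with $i\in I$, all others being fixed, the resistance is
\[ r=\text{constant}+\sum_{i\in I}\frac{\alpha_i}{\mu_{v_i}},\qquad \alpha_i=\frac1{\mu_{v_{i-1}}}+\frac1{\mu_{v_{i+1}}}\neq0. \]
Its Hessian is a nondegenerate form on $\R^5$, and so cannot vanish on a 3-dimensional subspace. Since $\Pi$ has codimension two, there is a direction in $\Pi$, supported on these five vertices, along which $r$ is not locally constant. Moving in these directions for all intact chains at once, we can vary their resistances independently over open intervals, while staying in $\Pi$ and fixing every other conductance of $\bar\Gamma$.

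If $p_\Gamma$ vanished on $\Pi$, the Kirchhoff polynomial of $\bar\Gamma$ would therefore vanish for all values of the chain conductances, the others being fixed. Set all the chain conductances equal to $\sqrt{-1}$. The Laplacian of $\bar\Gamma$ becomes $\Lambda=\Lambda_1+\sqrt{-1}\Lambda_2$, where $\Lambda_1$ is real and symmetric and $\Lambda_2$ is the positive semidefinite Laplacian of the chain edges.

Suppose that $\Lambda\xi=0$. Taking the imaginary part of $\xi^*\Lambda\xi$ gives $\xi^*\Lambda_2\xi=0$. The intact chains connect all the nodes of $\Gamma$, so $\xi$ is constant on the nodes. The equation $\Lambda\xi=0$ at a crossing node then says that $\xi$ has the same value on its large curve, if that curve belongs to $\Gamma$. Every large curve has a crossing node in $\Gamma$, so $\xi$ is constant. The symmetric matrix $\Lambda$ thus has kernel exactly the constants, and hence its cofactors are all equal and nonzero. By the matrix-tree theorem they equal the Kirchhoff polynomial of $\bar\Gamma$. This contradiction proves the claim.

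Now let $Z$ be the set of $v$ with $\mu_v\in P$. The claim for $\Gamma=G$ says that $Z$ is nonempty. If $Z=\{u\}$, then \eqref{eq:leaf} and the claim for $G-u$ show that $\lambda_u$ vanishes on $\Pi$, so $P=P_u$. Otherwise $Z=\{u,u'\}$ and $P=\langle\mu_u,\mu_{u'}\rangle$, and applying \eqref{eq:leaf} twice gives
\[ 0=p_G|_\Pi=\lambda_u|_\Pi\cdot\lambda_{u'}|_\Pi\cdot p_{G-u-u'}. \]
The first two factors are nonzero by (G1). If $u$ and $u'$ were adjacent then the third would be nonzero by (G2), since all weights are positive.
\end{proof}

\begin{proposition}\label{prop:linking}
Let $L$ be a refilling of $A$. If $L'\subset S^3$ satisfies $\tilde\Delta_{L'}=\pm\tilde\Delta_L$, then $L'$ is non-split and $W_{L'}=\pm W_L$.
\end{proposition}

\begin{proof}
Identify $H_1(X_{L'};\R)$ with $H_1(X;\R)$ by sending the meridians of $L'$ to the $m_v$. Its longitudes become $l'_v=\sum_u w'_{uv}m_u$, where $W_{L'}=(w'_{uv})$. By \eqref{eq:leading}, the tree polynomials of $L'$, $L$, and $A$ agree up to sign as functions on $H^1(X;\R)$. They are nonzero, so the linking graph of $L'$ is connected. In particular $L'$ is non-split, and each $P'_v=\langle m_v,l'_v\rangle$ is 2-dimensional. By \eqref{eq:leaf} for $L'$, Proposition~\ref{prop:planes} applies to each $P'_v$.

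We have $P_u\cap P_v=0$ whenever $u\neq v$. Indeed, in a relation $a\mu_u+b\lambda_u=a'\mu_v+b'\lambda_v$, property (G3) forces $b=b'=0$, and then $a=a'=0$. Since $0\neq m_v\in P_v\cap P'_v$, there are only two possibilities for each $v$.

The first is that $P'_v=P_v$. In this case
\[ m_v\wedge l'_v=\gamma_v\,\mu_v\wedge\lambda_v \]
for some real $\gamma_v\neq0$. The second is that $P'_v=\langle\mu_u,\mu_{u'}\rangle$ with $u,u'$ non-adjacent. Then $m_v\wedge l'_v$ is a multiple of $\mu_u\wedge\mu_{u'}$, and we set $\gamma_v=0$. In this second case $m_v=\pm\mu_v$. This holds by definition if $v$ is small, while if $v$ is large then any other primitive class $a\mu_v+b\lambda_v$ involves at least three coordinates, by (G1).

The symmetry of $W_{L'}$ says that $\sum_v m_v\wedge l'_v=0$. For an edge $uv$ of $G$, the coefficient of $\mu_u\wedge\mu_v$ in this sum is $(\gamma_u-\gamma_v)w_{uv}$, where $w_{uv}>0$ is the weight in $G$. Hence all the $\gamma_v$ have a common value $\gamma$. If $\gamma=0$, then every vertex is of the second kind, so $m_v=\pm\mu_v$ for all $v$ and each component of $L'$ links exactly one other. This is impossible, since the linking graph of $L'$ is connected and $n>2$.

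Every vertex is therefore of the first kind. Both $(\mu_v,\lambda_v)$ and $(m_v,l_v)$ are oriented bases for the homology of the same boundary torus, so
\[ m_v\wedge l'_v=\gamma\,\mu_v\wedge\lambda_v=\gamma\,m_v\wedge l_v \]
for all $v$, which means that $W_{L'}=\gamma W_L$. The tree polynomials of $L'$ and $L$ then differ by a factor of $\gamma^{n-1}$, and so $\gamma=\pm1$.
\end{proof}

We now bring in Floer homology. Write $\HFL_d(L,h)$ for the summand in Maslov grading $d$ and Alexander multigrading $h=(h_v)$, and let $\chi_L=\sum_{d,h}(-1)^d\rank\HFL_d(L,h)\,t^h$.

\begin{theorem}[{\cite{os-hfl,os-norm}}]\label{thm:os}
Let $L\subset S^3$ be a link with $k\geq2$ components.
\begin{enumerate}
\item\label{i:euler} We have $\chi_L=\pm\tilde\Delta_L\prod_v(t_v^{1/2}-t_v^{-1/2})$.
\item\label{i:mirror} Reversing all components preserves $\chi_L$, and mirroring multiplies it by $(-1)^{k-1}$.
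\item\label{i:norm} If $L$ is non-split, then for all $a\in\Z^V$,
\[ x_L(a)+\sum_v|a_v|=2\max\{|a\cdot h| : \HFL(L,h)\neq0\}. \]
\item\label{i:alt} If $L$ is non-split and alternating, then $\rank\HFL(L,h)$ is the absolute value of the coefficient of $t^h$ in $\chi_L$, and the total rank is $2^{k-1}\det(L)$.
\end{enumerate}
\end{theorem}

To pass from Khovanov homology to Floer homology we use Nahm's inequality \cite[Corollary~1.4]{nahm}: for any $k$-component link,
\begin{equation}\label{eq:nahm}
\rank\HFL(L)\leq2^{k-1}\rank\Khr(L;\F).
\end{equation}
The version over $\mathbb{Q}$ is due to Dowlin \cite{dowlin}, and an instanton analogue due to Xie \cite{xie} plays the same role in \cite{bsx}.

\begin{proposition}\label{prop:kh-norm}
Let $J$ be a non-split alternating link with $k\geq2$ components. If $\tilde\Delta_{L'}=\pm\tilde\Delta_J$ and $\rank\Khr(L';\F)=\rank\Khr(J;\F)$, then $x_{L'}=x_J$.
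\end{proposition}

\begin{proof}
Parts \eqref{i:euler} and \eqref{i:alt} of Theorem~\ref{thm:os} give $\rank\HFL(L',h)\geq\rank\HFL(J,h)$ for every $h$. On the other hand $\rank\Khr(J;\F)=\det(J)$ by \cite{manolescu-ozsvath}, so \eqref{eq:nahm} gives
\[ \rank\HFL(L')\leq2^{k-1}\det(J)=\rank\HFL(J). \]
The two homologies thus have the same rank in each Alexander multigrading. The link $L'$ is non-split because $\tilde\Delta_{L'}\neq0$, and the result follows from part \eqref{i:norm}.
\end{proof}

These results already say something about the link of any connected arrangement with crossings, with or without a net. Suppose another link has the same linking matrix, and either the same link Floer homology or the same Khovanov homology and Alexander polynomial. By Proposition~\ref{prop:recognize} it is alternating with the same number of crossings, so it lies in an explicit finite list. With a net, we obtain the two main theorems.

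\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the arrangement of Proposition~\ref{prop:universal} and add a net, obtaining a hyperbolic link $A$. Fill the small components along their meridians to recover $X_{A_0}$, fill further to get $X_K$, and finally fill along the meridians of $K$. The cores of all these fillings form a link $L\subset S^3$ containing $K$, which we orient compatibly with $K$. It is a refilling of $A$, and in particular it is hyperbolic.

Suppose that $\HFL(L')\cong\HFL(L)$. Then $\tilde\Delta_{L'}=\pm\tilde\Delta_L$, so by Proposition~\ref{prop:linking} both links are non-split and $W_{L'}=\pm W_L$. Theorem~\ref{thm:os} also gives $x_{L'}=x_L$. If $W_{L'}=W_L$, then $L'$ is equivalent to $L$ by Proposition~\ref{prop:norm-linking}.

If instead $W_{L'}=-W_L$, then the same proposition shows that the mirror of $L'$ is equivalent to $L$. The number of components is even by \eqref{eq:net}, so part \eqref{i:mirror} of Theorem~\ref{thm:os} gives $\chi_{L'}=-\chi_L$. But $\chi_{L'}=\chi_L$, and this is nonzero by \eqref{eq:leading}, so this case does not occur.
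\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kh}]
By the Lickorish--Wallace theorem \cite{lickorish}, $M$ is a Dehn filling of the exterior of some link $K\subset S^3$. Construct $A$ from $K$ as in the preceding proof. Then $A$ is hyperbolic and alternating, and $M$ is a Dehn filling of $X_A$.

Let $L'$ be as in the statement. Any of the four versions of Khovanov homology determines the Jones polynomial. It also determines the rank of $\Khr$ over $\F$, by the universal coefficient theorem and the identity $\rank\Kh=2\rank\Khr$ over $\F$ \cite{shumakovitch}. Proposition~\ref{prop:kh-norm} therefore gives $x_{L'}=x_A$, and Proposition~\ref{prop:linking} shows that $L'$ is non-split with $W_{L'}=\pm W_A$.

The derivative at $1$ of the Jones polynomial of an $n$-component link is $-3(-2)^{n-2}$ times the sum of its pairwise linking numbers \cite{murakami}. This sum is positive for $A$, so $W_{L'}=W_A$. Proposition~\ref{prop:norm-linking} now shows that $L'$ is equivalent to $A$.
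\end{proof}

\end{document}
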